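\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cc}{\mathrm{c}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\rh}{\hat{\mathbf{r}}}
\newcommand{\vh}{\hat{\mathbf{v}}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Eb}{\bar{\mathcal{E}}}
\newcommand{\Pb}{\bar{\mathbf{P}}}
\newcommand{\Dt}{\tilde{\partial}_t}
\newcommand{\aC}{a_{\mathrm{C}}}
\DeclareMathOperator{\re}{Re}
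\DeclareMathOperator{\im}{Im}

\begin{document}

\title{A short proof of relativistic point dynamics and Einstein's formula for
concentrating solutions of a nonlinear Klein-Gordon equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Babin and Figotin showed that a trajectory at which solutions of a nonlinear
Klein-Gordon (KG) equation concentrate obeys the relativistic Newton's law,
the mass being the concentrated energy divided by $\cc^2$. We give a short
proof of their theorem under its original hypotheses. Four divergence
identities are integrated over a ball which moves with the trajectory, and the
resulting relations are integrated once in time. The centers of energy, on
which the original proof is built, are not needed. We also determine what
remains true for motion at the speed of light, where the Lorentz factor is
undefined.
\end{abstract}

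\section{Introduction}

The purpose of this paper is to give a short proof of a theorem of Babin and
Figotin \cite{BF13} which extracts the relativistic mechanics of a point from
a field equation. Recall that a point of rest mass $M_0$, driven by a force
$\mathbf f$, moves according to the law
\begin{equation}
\frac{\dd}{\dd t}(M\mathbf v)=\mathbf f,\qquad M=\gamma M_0,\qquad
\gamma=\left(1-\mathbf v^2/\cc^2\right)^{-1/2},
\label{point}
\end{equation}
and has the energy $E=M\cc^2$. When a particle is modeled by a localized wave,
these relations have to be derived. In \cite{BF13} the wave is a complex
solution $\psi(t,\bx)$, $\bx\in\mathbb R^3$, of the KG equation
\begin{equation}
-\frac1{\cc^2}\Dt^2\psi+\nabla^2\psi-G'(|\psi|^2)\psi-\kappa_0^2\psi=0,
\qquad \Dt=\partial_t+\frac{\ii q}{\chi}\varphi,\qquad
\kappa_0=\frac{m\cc}{\chi}.
\label{KG}
\end{equation}
Here $m>0$, $q$ and $\cc$ are fixed, $\chi>0$ plays the part of the Planck
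constant, and $\varphi(t,\bx)$ is an external electric potential.

Informally, solutions $\psi_n$ concentrate at a trajectory $\rh(t)$ if they
carry a bounded, non-vanishing amount of energy in balls of radii $R_n\to0$
centered at $\rh(t)$ and are negligible on the boundary spheres. The main
result of \cite{BF13}, which is Theorem \ref{Tmain} below, says that
\emph{the energies in these balls then converge to a function $\Eb_\infty(t)$,
and the trajectory satisfies \eqref{point} with the electric force and with
$M=\Eb_\infty/\cc^2$.}

The original proof assigns to every solution its center of energy. It shows
that these centers converge and have bounded velocities, derives an
approximate equation of motion for them, and passes to the limit in the twice
integrated equation. The convergence of the energies is obtained separately,
from an analysis of the electric current. Three lemmas and two auxiliary
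theorems, involving seven remainder terms, precede the final limit. Centers of
energy or charge are likewise the basis of the earlier paper \cite{BF12} and of
the later treatment of the Schr\"odinger equation \cite{BF14}. The underlying
physical theory is presented in the monograph \cite{BF16}; our comparison is
with the papers.

Two observations make most of this work unnecessary. First, the wave does not
need a position of its own, since the trajectory is given. The first moment of
the energy about $\rh(t)$ is trivially $O(R_n)$, while its time derivative is
asymptotically $\cc^2\times\text{momentum}-\text{energy}\times\text{velocity}$.
This is already Einstein's formula. Second, adding the potential energy,
measured from the value of $\varphi$ on the trajectory, changes the energy only
by $O(R_n)$ but removes the current from the energy balance. The charge then
determines the rates of change of both the momentum and the energy, and one
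integration in time completes the argument.

The ideas behind these observations are classical. Moments about a reference
world line go back to Mathisson \cite{Mathisson} and Papapetrou
\cite{Papapetrou}. Test functions which vanish on the world line are used to
derive the Lorentz force law by Gralla, Harte and Wald \cite[Sec.~III]{GHW} and
by Geroch and Weatherall \cite{GW}. Those results assume, respectively,
compactly supported and asymptotically self-similar bodies, and the dominant
energy condition. Neither assumption is available here, since no profile is
prescribed and the energy density may change sign. For the dynamics of
solutions which are close to solitons, see \cite{BJ}, \cite{LS}. Our
contribution is the reduction of the theorem of \cite{BF13} to the four
identities of Lemma \ref{Lbalance}. No result of the cited works is used in the
proof.

The paper is organized as follows. Section \ref{Sbasic} lists the conservation
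laws, which are verified in the Appendix. Section \ref{Sdyn} contains the
definitions, the theorem and its proof. Section \ref{Slight}, which is not
needed for the proof, concerns motion at the speed of light.

\section{Basic properties of the Klein-Gordon equation}\label{Sbasic}

\subsection{Nonlinearity}

In \cite{BF13} the real nonlinearity depends on a size parameter $a>0$ through
$G(s)=G_a(s)=a^{-5}G_1(a^3s)$. Of the assumptions made there we need only one:
the function $\psi\mapsto G(|\psi|^2)$ is continuously differentiable on
$\mathbb C$. The product $G'(|\psi|^2)\psi$ is set to zero at $\psi=0$. The
sign of $G$ is not restricted, and $G=0$ is allowed.

\subsection{Conservation laws}

Put $U=G(|\psi|^2)+\kappa_0^2|\psi|^2$. The densities of charge, current,
energy and momentum are
\begin{gather*}
\rho=-\frac{\chi q}{m\cc^2}\im\big(\psi^*\Dt\psi\big),\qquad
\bJ=\frac{\chi q}{m}\im\big(\psi^*\nabla\psi\big),\\
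\En=\frac{\chi^2}{2m}\Big(\frac{|\Dt\psi|^2}{\cc^2}+|\nabla\psi|^2+U\Big),
\qquad
\bP=-\frac{\chi^2}{m\cc^2}\re\big((\Dt\psi)^*\nabla\psi\big).
\end{gather*}
With $\mathbf e_j$ the coordinate vectors, the flux of the component $P_j$ is
\[
\mathbf T_j=\frac{\chi^2}{m}\re\big(\partial_j\psi^*\,\nabla\psi\big)
+\frac{\chi^2}{2m}\Big(\frac{|\Dt\psi|^2}{\cc^2}-|\nabla\psi|^2-U\Big)\mathbf e_j .
\]
If $\varphi\in C^2$ and $\psi\in C^2$ solves \eqref{KG}, these quantities are
of class $C^1$ and satisfy the standard conservation laws
\begin{align}
\partial_t\rho+\nabla\cdot\bJ&=0,\label{charge}\\
\partial_tP_j+\nabla\cdot\mathbf T_j&=-\rho\,\partial_j\varphi,\label{momentum}\\
\partial_t\En+\cc^2\nabla\cdot\bP&=-\nabla\varphi\cdot\bJ.\label{energy}
\end{align}

\section{Relativistic dynamics of localized solutions}\label{Sdyn}

\subsection{Concentration at a trajectory}

The two definitions below restate those of \cite[Sec.~3.1]{BF13}. A trajectory
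is a $C^2$ map $\rh:[T_-,T_+]\to\mathbb R^3$. Given radii $R_n\to0$, we write
\[
\vh=\partial_t\rh,\qquad \by=\bx-\rh(t),\qquad
\Omega_n(t)=\{\bx:|\by|\le R_n\},
\]
and denote by $\hat\Omega_n$ the tube
$\{(t,\bx):T_-\le t\le T_+,\ \bx\in\Omega_n(t)\}$. We also write
$\aC=\chi/(m\cc)$ and $\nabla_{0,\bx}=(\cc^{-1}\partial_t,\nabla)$. Constants
$C$ are independent of $n$, and the symbols $O(\cdot)$, $o(1)$ refer to
$n\to\infty$ and are uniform in $t$ and $\bx$. The index $n$ is often dropped.

\begin{definition}[localized KG equations]\label{Dloc}
Equations \eqref{KG} with $a=a_n$, $\chi=\chi_n$ and
$\varphi=\varphi_n\in C^2(\hat\Omega_n)$ are \emph{localized} at $\rh$ if
\begin{equation}
a_n\to0,\qquad \chi_n\to0,\qquad \aC/a_n\le C,\qquad R_n/a_n\to\infty,
\label{scales}
\end{equation}
and if in $\hat\Omega_n$
\begin{equation}
|\varphi_n|+|\nabla_{0,\bx}\varphi_n|\le C,\qquad
|\varphi_n-\varphi_\infty|+|\nabla_{0,\bx}(\varphi_n-\varphi_\infty)|=o(1).
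\label{pot}
\end{equation}
Here $\varphi_\infty(t,\bx)=\varphi_\infty(t,\rh)+\by\cdot\nabla\varphi_\infty(t)$
is affine in $\bx$, and $\varphi_\infty(t,\rh)$, $\nabla\varphi_\infty(t)$,
$\partial_t\nabla\varphi_\infty(t)$ are bounded.
\end{definition}

For a function $u$ on $\hat\Omega_n$ put
$\langle u\rangle(t)=\int_{\Omega_n(t)}u\,\dd^3x$. The restricted charge,
momentum and energy of a solution $\psi_n$ are
\[
\bar\rho_n=\langle\rho\rangle,\qquad \Pb_n=\langle\bP\rangle,\qquad
\Eb_n=\langle\En\rangle .
\]

\begin{definition}[concentrating solutions]\label{Dconc}
Let $\psi_n\in C^2(\hat\Omega_n)$ solve a sequence of localized KG equations,
and set
\[
W_n=\aC^2|\nabla_{0,\bx}\psi_n|^2+\aC^2\big|G(|\psi_n|^2)\big|+|\psi_n|^2 .
\]
The solutions \emph{concentrate} at $\rh$ if
\begin{enumerate}
\item[(i)] $\langle W_n\rangle\le C$;
\item[(ii)] $\int_{\partial\Omega_n(t)}W_n\,\dd^2\sigma=o(1)$;
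\item[(iii)] $\Eb_n(t)\ge c_0>0$ for all $t$ and all large $n$;
\item[(iv)] $\Eb_n(t_0)$ has a limit $\Eb_\infty(t_0)$ for some
$t_0\in[T_-,T_+]$.
\end{enumerate}
\end{definition}

\begin{theorem}[trajectories of concentration]\label{Tmain}
Let solutions of \eqref{KG} concentrate at $\rh(t)$.
\begin{enumerate}
\item[(a)] Every subsequence contains a further subsequence along which,
uniformly in $t$, the charge $\bar\rho_n(t)$ tends to a constant
$\bar\rho_\infty$ and the energy $\Eb_n(t)$ tends to
\begin{equation}
\Eb_\infty(t)=\Eb_\infty(t_0)-\bar\rho_\infty\int_{t_0}^t
\vh\cdot\nabla\varphi_\infty\,\dd t'.
\label{Einf}
\end{equation}
With the mass $M=\Eb_\infty/\cc^2$ given by Einstein's formula,
\begin{equation}
\partial_t\big(M\,\partial_t\rh\big)=\mathbf f_\infty,\qquad
\mathbf f_\infty=-\bar\rho_\infty\nabla\varphi_\infty ,
\label{Newton}
\end{equation}
and $M^2(1-\vh^2/\cc^2)$ does not depend on $t$.
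\item[(b)] If the Lorentz factor $\gamma=(1-\vh^2/\cc^2)^{-1/2}$ is defined at
$t_0$, that is $|\vh(t_0)|\ne\cc$, then it is defined for all $t$, and
\begin{equation}
M=\gamma M_0
\label{mass}
\end{equation}
with a constant $M_0$. Moreover, the whole sequence $\Eb_n$ converges uniformly
to $\Eb_\infty$.
\end{enumerate}
\end{theorem}

This is the theorem on relevant trajectories of \cite[Sec.~3.1]{BF13}. The
statement there includes \eqref{mass}, and so presupposes that $\gamma$ is
defined; we have made this explicit in (b). We do not assume $|\vh|<\cc$. For
$|\vh|>\cc$ one fixes a branch of the square root, and both $\gamma$ and $M_0$
are imaginary. The case $|\vh|=\cc$ is covered by (a), Corollary \ref{Cuniq}
and Section \ref{Slight}.

\subsection{Properties of concentrating solutions}

Since $\varphi_n$ is bounded and $\chi\kappa_0=m\cc$, each of $|\psi|$,
$\chi|\nabla\psi|$, $\chi|\Dt\psi|$ is at most $CW_n^{1/2}$, and
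$\chi^2|U|\le CW_n$. Hence
\begin{equation}
|\rho|+|\bJ|+|\En|+|\bP|+|\mathbf T_j|\le CW_n .
\label{major}
\end{equation}
Let $h=\varphi_n(t,\bx)-\varphi_n(t,\rh(t))$ be the potential measured from the
trajectory. The values of $\partial_t\varphi_\infty$ at $\bx$ and at $\rh(t)$
differ by $\by\cdot\partial_t\nabla\varphi_\infty=O(R_n)$. Therefore
\eqref{pot} gives
\begin{equation}
h=O(R_n),\qquad \nabla h=\nabla\varphi=\nabla\varphi_\infty+o(1),\qquad
\partial_th=-\vh\cdot\nabla\varphi_\infty+o(1).
\label{h}
\end{equation}

\begin{lemma}[balance relations]\label{Lbalance}
For concentrating solutions,
\begin{align}
\partial_t\bar\rho_n&=o(1),\label{B1}\\
\partial_t\Pb_n&=-\bar\rho_n\nabla\varphi_\infty+o(1),\label{B2}\\
\partial_t\big(\Eb_n+\langle h\rho\rangle\big)
&=-\bar\rho_n\,\vh\cdot\nabla\varphi_\infty+o(1),\label{B3}\\
\partial_t\langle\by\En\rangle&=\cc^2\Pb_n-\Eb_n\vh+o(1).\label{B4}
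\end{align}
\end{lemma}

\begin{proof}
Let $u,\mathbf w\in C^1(\hat\Omega_n)$ satisfy $|u|+|\mathbf w|\le CW_n$. The
ball $\Omega_n(t)$ moves rigidly with velocity $\vh$, so
$\partial_t\langle u\rangle=\langle\partial_tu+\nabla\cdot(u\vh)\rangle$. By
the divergence theorem, with the outer normal $\mathbf n$, and by
condition (ii),
\begin{equation}
\partial_t\langle u\rangle-\langle\partial_tu+\nabla\cdot\mathbf w\rangle
=\int_{\partial\Omega_n(t)}(u\vh-\mathbf w)\cdot\mathbf n\,\dd^2\sigma=o(1).
\label{transport}
\end{equation}
By \eqref{major} and \eqref{h}, this applies to the conservation laws
\eqref{charge}, \eqref{momentum} and to the identities
\begin{align*}
\partial_t(\En+h\rho)+\nabla\cdot(\cc^2\bP+h\bJ)&=\rho\,\partial_th,\\
\partial_t(y_j\En)+\nabla\cdot(\cc^2y_j\bP)
&=\cc^2P_j-\hat v_j\En-y_j\nabla\varphi\cdot\bJ,
\end{align*}
which follow from \eqref{charge} and \eqref{energy} by the product rule. On the
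right-hand sides, replace $\partial_j\varphi$ by $\partial_j\varphi_\infty$,
replace $\partial_th$ by $-\vh\cdot\nabla\varphi_\infty$, and drop the term
$y_j\nabla\varphi\cdot\bJ$. By \eqref{major}, \eqref{h} and $|\by|\le R_n$,
each change is bounded by $o(1)W_n$, so its integral is $o(1)$ by
condition (i). This gives \eqref{B1}--\eqref{B4}.
\end{proof}

\subsection{Proof of Theorem \ref{Tmain}}

\begin{proof}
By \eqref{major} and condition (i), the sequences $\bar\rho_n(t_0)$ and
$\Pb_n(t_0)$ are bounded, and the moments $\langle h\rho\rangle$ and
$\langle\by\En\rangle$ are $O(R_n)$. From a given subsequence choose a further
one along which $\bar\rho_n(t_0)$ and $\Pb_n(t_0)$ converge. Now integrate the
relations of Lemma \ref{Lbalance} from $t_0$ to $t$, in order. The first three
give the uniform limits
\[
\bar\rho_n\to\bar\rho_\infty,\qquad
\Pb_n\to\Pb_\infty=\Pb_\infty(t_0)+\int_{t_0}^t\mathbf f_\infty\,\dd t',\qquad
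\Eb_n\to\Eb_\infty=\Eb_\infty(t_0)+\int_{t_0}^t\vh\cdot\mathbf f_\infty\,\dd t',
\]
the last of which is \eqref{Einf}. The fourth gives
$\int_{t_0}^t(\cc^2\Pb_\infty-\Eb_\infty\vh)\,\dd t'=0$ for every $t$. The
integrand is continuous, so $\Pb_\infty=M\vh$, and \eqref{Newton} follows.
Finally,
\[
\partial_t\big(M^2\cc^2-\Pb_\infty^2\big)
=2M\vh\cdot\mathbf f_\infty-2\Pb_\infty\cdot\mathbf f_\infty=0,
\]
so $M^2(1-\vh^2/\cc^2)$ is constant. This proves (a).

If $|\vh(t_0)|\ne\cc$, this constant is not zero, because $M>0$ by
condition (iii). Hence $1-\vh^2/\cc^2$ never vanishes, and \eqref{mass} holds
with $M_0=\Eb_\infty(t_0)/(\cc^2\gamma(t_0))$. The limit
$\Eb_\infty=\cc^2\gamma M_0$ is thus determined by the trajectory and by the
number in condition (iv). It is the same for all the subsequences in (a), so
the whole sequence converges uniformly. This proves (b).
\end{proof}

The convergence of the charges for an accelerated motion, also established in
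\cite{BF13}, follows at once and needs no restriction on the speed.

\begin{corollary}\label{Cuniq}
If $\vh$ is not constant, then the whole sequences $\bar\rho_n$ and $\Eb_n$
converge uniformly.
\end{corollary}

\begin{proof}
Let $(\rho',E')$ and $(\rho'',E'')$ be two limits of $(\bar\rho_n,\Eb_n)$ as in
Theorem \ref{Tmain}(a). By \eqref{Einf},
$\rho''E'-\rho'E''=(\rho''-\rho')\Eb_\infty(t_0)$, and by \eqref{Newton} the
product of this number with $\vh$ is constant. Since $\Eb_\infty(t_0)>0$, we
get $\rho'=\rho''$, and then $E'=E''$ by \eqref{Einf}.
\end{proof}

\begin{remark}
The proof uses neither the conditions \eqref{scales} nor the second derivative
of $\rh$. Theorem \ref{Tmain} therefore holds without \eqref{scales} and for
$C^1$ trajectories, which are then $C^2$ because $\vh=\Pb_\infty/M$. Note also
that all our integrals are taken inside the tube $\hat\Omega_n$. In
\cite[Sec.~3.3]{BF13} the momentum law is integrated over the straight cylinder
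$[t_0,t]\times\Omega_n(t)$, which in general leaves the tube. Formula
\eqref{transport} avoids this step.
\end{remark}

\section{Rectilinear motion at the speed of light}\label{Slight}

By Theorem \ref{Tmain}(b) and Corollary \ref{Cuniq}, the restricted energies
converge unless the trajectory is a light ray, that is, unless $\vh$ is
constant and $|\vh|=\cc$. We show that this exception is real. The example
superposes Gaussian beams in light-cone variables, a standard device. Its
nonlinearity $G_1(s)=-s$ meets the regularity assumptions of
\cite[Sec.~2.1]{BF13}. Like the choice $G=0$, to which the theorem is applied
in \cite[Sec.~5]{BF13}, it is not generated by a ground state.

\begin{proposition}
Let $\cc=m=q=1$, $G_1(s)=-s$, $\varphi_n=t-x_3$, $a_n=\chi_n\to0$ and
$R_n=\chi_n^{1/4}$. There are solutions of \eqref{KG} which concentrate at
$\rh(t)=(0,0,t)$, $0\le t\le1/2$, with $t_0=0$, and for which
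\[
\Eb_n(t)=1+(-1)^nt+o(1).
\]
\end{proposition}

\begin{proof}
The equations are localized, with $\varphi_\infty=t-x_3$, and $U=0$. Put
$\xi=x_3-t$ and $\tau=(x_3+t)/2$. Then \eqref{KG} reads
\[
\tfrac12(D_+D_-+D_-D_+)\psi+(\partial_1^2+\partial_2^2)\psi=0,
\]
where $D_+=\partial_3+\Dt=\partial_\tau-\ii\xi/\chi$ and
$D_-=\partial_3-\Dt=2\partial_\xi+\ii\xi/\chi$. Let $K=k+\tau$ with a real
parameter $k$, and substitute
$\psi=\ee^{\ii(K\xi-\xi^2/4)/\chi}\,\Phi(\tau,x_1,x_2)$. The operators $D_+$
and $D_-$ act on $\Phi$ as $\partial_\tau$ and $2\ii K/\chi$, so the equation
becomes
$\ii(2K\partial_\tau+1)\Phi+\chi(\partial_1^2+\partial_2^2)\Phi=0$. For
$K\neq0$ it has the solution
\[
\Phi=|K|^{-1/2}\lambda^{-1}\exp\Big(-\frac{x_1^2+x_2^2}{2\chi\lambda}\Big),
\qquad \lambda=1+\ii\ln|K| .
\]

Choose $b\in C_c^\infty(-1,1)$ with $2\pi^2\|b\|_{L^2}^2=1$, and superpose
these solutions over $k=(-1)^n+\chi^{1/2}s$ with the weight $\chi^{-3/4}b(s)$.
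With $K_n=(-1)^n+\tau$ and $\bz=\chi^{-1/2}\by$, we obtain the exact solutions
\begin{gather*}
\psi_n=\chi^{-3/4}\,\ee^{\ii(K_n\xi-\xi^2/4)/\chi}A_n(\tau,\bz),\\
A_n=\int b(s)\,\ee^{\ii sz_3}|K|^{-1/2}\lambda^{-1}
\ee^{-(z_1^2+z_2^2)/(2\lambda)}\,\dd s,\qquad K=K_n+\chi^{1/2}s .
\end{gather*}
In $\hat\Omega_n$ both $K$ and $K_n$ equal $(-1)^n+t+o(1)$. For large $n$,
therefore, $1/4\le|K|\le2$, and $\re\lambda^{-1}=|\lambda|^{-2}$ is bounded
away from zero. Integration by parts in $s$ shows that $A_n$ and its first
derivatives in $\tau,\bz$ are $O((1+|\bz|)^{-3})$. With
$B_n=\chi^{-3/4}(1+|\bz|)^{-3}$ we get $\psi_n=O(B_n)$ and
\[
\chi\Dt\psi_n=-\ii K_n\psi_n+O(\chi^{1/2}B_n),\qquad
\chi\nabla\psi_n=\ii K_n\psi_n\mathbf e_3+O(\chi^{1/2}B_n).
\]
Thus $W_n\le CB_n^2$. The integral of $B_n^2$ is $O(1)$ over $\Omega_n(t)$ and
$O(\chi^{1/2})$ over $\partial\Omega_n(t)$, which gives conditions (i) and
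(ii) of Definition \ref{Dconc}.

Furthermore, $\En=K_n^2|\psi_n|^2+O(\chi^{1/2}B_n^2)$. In view of the
integrable majorant $(1+|\bz|)^{-6}$, we may replace $K$ and $K_n$ by
$(-1)^n+t$ and integrate over all $\bz$, with an error $o(1)$. The Gaussian
integral in $z_1,z_2$ contributes the factor $\pi$, and Plancherel's theorem in
$z_3$ contributes $2\pi\|b\|_{L^2}^2$. Hence $\Eb_n(t)=|(-1)^n+t|+o(1)$. This
is the stated formula, and it implies conditions (iii) and (iv).
\end{proof}

\section{Appendix}

We check the conservation laws \eqref{charge}--\eqref{energy}. Put
$\eta=\Dt\psi$ and $N=G'(|\psi|^2)\psi+\kappa_0^2\psi$, so that \eqref{KG}
reads $\cc^{-2}\Dt\eta=\nabla^2\psi-N$ and $\psi^*N$ is real. We use the rules
\begin{gather*}
\partial_t(f^*g)=(\Dt f)^*g+f^*\Dt g,\qquad
\Dt\partial_j\psi=\partial_j\eta-\frac{\ii q}{\chi}\psi\,\partial_j\varphi,\\
\partial_tU=2\re(\eta^*N),\qquad \partial_jU=2\re(N^*\partial_j\psi).
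\end{gather*}
The first computation,
\[
\cc^{-2}\partial_t\im(\psi^*\eta)=\im(\psi^*\nabla^2\psi)
=\nabla\cdot\im(\psi^*\nabla\psi),
\]
gives \eqref{charge}. The second,
\begin{align*}
-\frac m{\chi^2}\partial_tP_j
&=\re\Big[(\nabla^2\psi-N)^*\partial_j\psi
+\frac{\eta^*}{\cc^2}\Big(\partial_j\eta
-\frac{\ii q}{\chi}\psi\,\partial_j\varphi\Big)\Big]\\
&=\nabla\cdot\re(\partial_j\psi^*\,\nabla\psi)
+\frac12\partial_j\Big(\frac{|\eta|^2}{\cc^2}-|\nabla\psi|^2-U\Big)
-\frac{q}{\chi\cc^2}\im(\psi^*\eta)\,\partial_j\varphi,
\end{align*}
gives \eqref{momentum}. The third,
\begin{align*}
\frac m{\chi^2}\partial_t\En
&=\re\Big[\eta^*(\nabla^2\psi-N)
+\nabla\psi^*\cdot\Big(\nabla\eta-\frac{\ii q}{\chi}\psi\nabla\varphi\Big)
+\eta^*N\Big]\\
&=\nabla\cdot\re(\eta^*\nabla\psi)
-\frac q\chi\nabla\varphi\cdot\im(\psi^*\nabla\psi),
\end{align*}
gives \eqref{energy}.

\end{document}
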